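\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{Descending chains of arbitrary length in large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\artin}{\mathbf{artin}}
\newcommand{\fr}{\mathbf{fr}}

\begin{document}

\begin{abstract}
A group is $\theta$-Artinian if it has no strictly descending chain of subgroups of length $\theta$. For all infinite cardinals $\kappa$ and $\theta$ we show that such a group of cardinality $\kappa$ exists exactly when some algebra of cardinality $\kappa$ and countable signature has no free subset of size $\theta$. Corson and Shelah proved the case $\theta = \aleph_0$. The same criterion governs locally finite commutative loops. We find a restriction on the first cardinal at which there is no $\theta$-Artinian group and show, from measurable cardinals, that it is sharp. From the optimal hypothesis we also obtain a model in which Artinian groups occur in precisely the nonzero cardinalities below the least inaccessible.
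\end{abstract}

\maketitle

\section{Introduction}

By an \emph{algebra} we mean a set equipped with a family of finitary operations, called its \emph{signature}. Let $\theta$ be an infinite cardinal. A \emph{descending $\theta$-chain} is a sequence of sets $\{A_i\}_{i < \theta}$ with $A_j \subsetneq A_i$ whenever $i < j$. An algebra is \emph{$\theta$-Artinian} if it has no descending $\theta$-chain of subalgebras, and \emph{Artinian} if this holds for $\theta = \aleph_0$. A subset $X$ of an algebra is \emph{free} if no element of $X$ lies in the subalgebra generated by the others.

J\'onsson asked for the cardinalities of Artinian algebras of finite signature. Whaley \cite{Wh} found such algebras, including locally finite ones, at each $\aleph_n$ with $n < \omega$. Ol'shanskii asked whether Artinian groups can be arbitrarily large \cite[Problem 15.70]{KhMaz}. Corson and Shelah \cite{CS} proved that both questions come down to the existence of algebras without infinite free subsets. We extend their theorems to chains of every length, and then study where the resulting threshold can lie.

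Recall that a \emph{loop} is a set with a binary operation which has an identity and unique left and right division. It is \emph{locally finite} if its finitely generated subloops are finite.

\begin{bigtheorem}\label{equivalence}
Fix a sufficiently large odd integer $m$. For all infinite cardinals $\kappa$ and $\theta$ the following are equivalent.
\begin{enumerate}[(a)]
\item Some simple group of cardinality $\kappa$ and exponent $m$ is $\theta$-Artinian.
\item Some locally finite commutative loop of cardinality $\kappa$ is $\theta$-Artinian.
\item Some algebra of cardinality $\kappa$ and countable signature is $\theta$-Artinian.
\end{enumerate}
\end{bigtheorem}

For $\theta = \aleph_0$ the equivalence of (a) and (c) is in \cite{CS}. Clause (b) adds something in that case too, since it shows that local finiteness does not affect the answer to J\'onsson's question. By contrast, a locally finite Artinian group is countable, by the theorem of Shunkov and Kegel--Wehrfritz (see \cite{KW}).

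For infinite $\lambda$ let $\artin(\lambda, \theta)$ be the least infinite cardinal $\kappa$ such that no algebra of size $\kappa$ with at most $\lambda$ operations is $\theta$-Artinian. Let $\fr(\lambda, \theta)$ be the least infinite $\kappa$ such that all these algebras have a free subset of size $\theta$. The value is $\infty$ when there is no such $\kappa$. Determining $\fr(\lambda,\theta)$ is the general free subset problem \cite{Dev}.

\begin{bigtheorem}\label{free}
For all infinite cardinals $\lambda$ and $\theta$ we have $\artin(\lambda, \theta) = \fr(\lambda, \theta)$.
\end{bigtheorem}

The proof in \cite{CS} for $\theta = \aleph_0$ divides according to the cofinality of $\artin(\lambda, \aleph_0)$. Ours needs no such division and allows $\theta$ to be singular. A free set of size $\theta$ gives descending chains of all lengths below $\theta^+$, so every infinite ordinal length is accounted for. Indeed, applying Theorem \ref{equivalence} with the least possible $\theta$ gives a single group of size $\kappa$ in which the only infinite lengths of descending chains are those occurring in every algebra of size $\kappa$ and countable signature.

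It is known that $\artin(\lambda, \aleph_0)$, when it exists, is weakly inaccessible or of countable cofinality \cite{Ko1, CS}. Next we give the restriction for general $\theta$, together with a converse.

\begin{bigtheorem}\label{singular}
Let $\theta$ be an infinite cardinal.
\begin{enumerate}
\item If $\artin(\lambda, \theta) = \aleph_{\alpha}$, then $\alpha \geq \theta$, and either $\aleph_{\alpha}$ is weakly inaccessible or $\alpha$ has a cofinal subset of order type $\theta$.
\item Assume $V = L[\vec{U}]$, where $\vec{U}$ consists of one normal measure on each term of an increasing $\theta$-sequence of measurable cardinals. Let $\alpha < \aleph_{\alpha}$ be an ordinal below the least inaccessible which has a cofinal subset of order type $\theta$. Then $\artin(\aleph_0, \theta) = \aleph_{\alpha}$ holds in a generic extension with no new subsets of $\alpha$.
\end{enumerate}
\end{bigtheorem}

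Thus ZFC provides simple $\theta$-Artinian groups of cardinality $\aleph_{\alpha}$ for every $\alpha < \theta$. The first infinite cardinal carrying no Artinian group can be $\aleph_{\omega + \omega}$, $\aleph_{\omega^2}$ or $\aleph_{\omega_1 + \omega}$, for example. Given Theorem \ref{free}, part (1) is a variant of the restrictions on the free subset property in \cite{Dev} and \cite[\S 1]{Ko1}. The forcing in part (2) is Shelah's method \cite{Sh} for making the threshold small, and we combine it with a matching lower bound. For $\theta = \aleph_1$ the large cardinal assumption is necessary, since Koepke \cite{Ko3} showed that there is an inner model with $\omega_1$ measurable cardinals if $\fr(\aleph_0, \aleph_1)$ is singular. For $\theta = \aleph_0$ we do not claim optimality; one measurable suffices when $\alpha = \omega$ \cite{Ko1}.

There remains the inaccessible alternative. The example in \cite{CS} is the first Erd\H{o}s cardinal $E_0$, the least $\kappa$ with $\kappa \rightarrow (\omega)^{<\omega}_2$, which is a limit of inaccessibles. We show that the threshold need not be large among inaccessibles at all.

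\begin{bigtheorem}\label{regular}
The following theories are equiconsistent.
\begin{enumerate}
\item ZFC + ``$E_0$ exists''.
\item ZFC + ``there is a least weakly inaccessible cardinal $\kappa$, it is strongly inaccessible, and the cardinalities of Artinian groups are exactly the nonzero cardinals below $\kappa$''.
\end{enumerate}
\end{bigtheorem}

We do not know whether $\artin(\aleph_0, \theta)$ can be the least inaccessible when $\theta$ is uncountable.

The four theorems are proved in order in Sections \ref{secA}--\ref{secD}. Forcing is used only in the last two of these.

\section{Proof of Theorem \ref{equivalence}}\label{secA}

\begin{notation}
We identify an ordinal with the set of its predecessors. The subalgebra of $\mathbb{M}$ generated by $X$ is written $\cl_{\mathbb{M}}(X)$, or $\cl(X)$. The set of finite subsets of $X$ is $[X]^{<\omega}$.
\end{notation}

Two facts will be used repeatedly. First, an algebra has a descending $\theta$-chain of subalgebras if and only if it has elements $\{x_i\}_{i < \theta}$ with $x_i \notin \cl(\{x_j\}_{j > i})$ for all $i$. Second, every injective $\theta$-sequence of ordinals has an increasing subsequence of length $\theta$. This follows from the Erd\H{o}s--Dushnik--Miller relation $\theta \rightarrow (\theta, \omega)^2$, which holds for every infinite cardinal \cite{DM}.

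The groups come from Obraztsov's embedding theorem \cite[Theorem A]{Obr}, applied as in \cite[\S 2]{CS}. We record the outcome.

\begin{proposition}\label{Obraztsov}
Let $m$ be a sufficiently large odd integer. Let $\mathbb{M}$ be an algebra of countable signature on an infinite cardinal $\kappa$, and let $\mathcal{S}$ be the set of its subalgebras with at least two elements. There is a simple group $G$ of cardinality $\kappa$ and exponent $m$, generated by cyclic subgroups $\{Z_{\alpha}\}_{\alpha < \kappa}$ of order $m$, such that the subgroups $G_A = \langle \bigcup_{\alpha \in A} Z_{\alpha} \rangle$ satisfy the following.
\begin{enumerate}[(i)]
\item Every noncyclic subgroup of $G$ is conjugate to some $G_A$ with $A \in \mathcal{S}$.
\item If $A \in \mathcal{S}$ and $Z_{\alpha} \leq G_A$ then $\alpha \in A$.
\item If $A \in \mathcal{S}$ and $gZ_{\alpha}g^{-1} \leq G_A$ then $g \in G_A$.
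\end{enumerate}
\end{proposition}

Here (i) and (ii) are instances of clauses (iii) and (iv) of \cite[Proposition 2.4]{CS}, and (iii) follows from \cite[Lemma 2.5]{CS}. Those arguments use no chain condition on $\mathbb{M}$. In \cite{CS} the members of a chain are then conjugated one after another, which cannot be continued through a limit stage. We use a conjugacy invariant instead.

\begin{lemma}\label{invariant}
For $H \leq G$ let $S(H)$ be the set of $\alpha < \kappa$ such that $H$ includes a conjugate of $Z_{\alpha}$. If $K < H$ are noncyclic subgroups of $G$, then $S(K) \subsetneq S(H)$ and both sets are subalgebras of $\mathbb{M}$.
\end{lemma}

\begin{proof}
The map $S$ preserves inclusion and is constant on conjugacy classes. By (iii) and (ii) we have $S(G_A) = A$ for $A \in \mathcal{S}$. Hence, by (i), each noncyclic $H$ has $S(H) \in \mathcal{S}$ and is conjugate to $G_{S(H)}$. Suppose $K \leq H$ are noncyclic and $S(K) = S(H) = A$. After conjugating both we have $H = G_A$ and $K = gG_Ag^{-1}$ for some $g$. For $\alpha \in A$ we get $gZ_{\alpha}g^{-1} \leq G_A$, so $g \in G_A$ and $K = H$.
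\end{proof}

For the loops we first replace $\mathbb{M}$ by a function which only moves downward. If $f$ assigns an element of $\kappa$ to each finite $s \subseteq \kappa$ with $|s| \geq 2$, call $X \subseteq \kappa$ \emph{$f$-closed} when $f(s) \in X$ for all such $s \subseteq X$.

\begin{lemma}\label{downward}
Suppose $\kappa$ carries a $\theta$-Artinian algebra $\mathbb{M}$ of countable signature. Then there is a function $f$ as above, with $f(s) \leq \min s$, such that there is no descending $\theta$-chain of $f$-closed sets and every finite subset of $\kappa$ lies in a finite $f$-closed set.
\end{lemma}

\begin{proof}
List all terms of $\mathbb{M}$ as $t_2, t_3, \ldots$, allowing repetition, so that the variables of $t_n$ are among $x_1, \ldots, x_n$. For $\beta_1 < \cdots < \beta_n$ put
$$f(\{\beta_1, \ldots, \beta_n\}) = \min\{\beta_1, t_n(\beta_1, \ldots, \beta_n)\}.$$
Suppose $\{X_i\}_{i < \theta}$ is a descending chain of $f$-closed sets and pick $\beta_i \in X_i \setminus X_{i+1}$. Passing to a subsequence, assume the $\beta_i$ increase. As $\mathbb{M}$ is $\theta$-Artinian there are $n$ and $i < j_1 < \cdots < j_n < \theta$ with $\beta_i = t_n(\beta_{j_1}, \ldots, \beta_{j_n})$; surplus variables can be filled in because $\theta$ is a limit ordinal. Then $\beta_i = f(\{\beta_{j_1}, \ldots, \beta_{j_n}\}) \in X_{i+1}$, a contradiction.

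Now let $a$ be finite, and suppose the least $f$-closed set $X \supseteq a$ is infinite. Let $b$ be a finite, possibly empty, final segment of $X$. The finite set
$$(a \cup \{f(s) \mid s \subseteq b,\ |s| \geq 2\}) \setminus b$$
is nonempty, since otherwise $X = b$. Let $\xi \in X \setminus b$ be its maximum. Since $f(s) \leq \min s$, the set $b \cup (\xi + 1)$ is $f$-closed, and it includes $a$. Therefore $\xi = \max(X \setminus b)$. Replacing $b$ by $b \cup \{\xi\}$ and repeating gives an infinite decreasing sequence of ordinals, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
Each of (a) and (b) implies (c) trivially. Let $\mathbb{M}$ witness (c), and take $G$ from Proposition \ref{Obraztsov}. Every member of a descending $\theta$-chain of subgroups of $G$ is infinite, hence noncyclic. By Lemma \ref{invariant} such a chain would give one in $\mathbb{M}$. So (a) holds.

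For (b), take $f$ from Lemma \ref{downward}. Let $\Lambda$ be the set of finitely supported functions $\kappa \rightarrow \mathbb{Z}/3\mathbb{Z}$, and let $\Lambda_X$ consist of those with support in $X$. Write $u^{\alpha}$ for the restriction of $u$ to the ordinals greater than $\alpha$. Define
$$
(u \circ v)(\alpha) = \begin{cases}
-u(\alpha) - v(\alpha) & \text{if } u^{\alpha} = v^{\alpha} \neq 0,\\
u(\alpha) + v(\alpha) + 1 & \text{if } u^{\alpha} = -v^{\alpha} \text{ has support } s,\ |s| \geq 2,\ f(s) = \alpha,\\
u(\alpha) + v(\alpha) & \text{otherwise.}
\end{cases}
$$
If $X$ is $f$-closed and $u, v \in \Lambda_X$, then $u \circ v$ vanishes outside $X$. As $X$ can be taken finite, $\circ$ is an operation on $\Lambda$. It is commutative, and $u \circ v = u + v$ when the supports are disjoint, so $0$ is an identity. If $v \neq v'$ and $\alpha$ is the largest place where they differ, then the same case of the definition applies to $u \circ v$ and $u \circ v'$ at $\alpha$, and the values differ. Hence $v \mapsto u \circ v$ is injective, and it permutes $\Lambda_X$ for each finite $f$-closed $X$ including the support of $u$. Thus $\Lambda$ is a locally finite commutative loop of cardinality $\kappa$.

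Let $K$ be a subloop. We show by induction on $|s|$ that if $u \in K$ has support $s$ then $\Lambda_s \subseteq K$. For $s \neq \emptyset$ write $u = a + b$, where $a$ has support $\{\max s\}$ and $b$ has support $s' = s \setminus \{\max s\}$. The definition gives
$$u \circ u = -a + b, \qquad u \circ (u \circ u) = -b.$$
In the second computation only the third case occurs, since $(a+b)^{\alpha} = -(-a+b)^{\alpha}$ forces $b^{\alpha} = 0$. By induction $\Lambda_{s'} \subseteq K$. From $u = a \circ b$ we get $a \in K$, and then $-a = a \circ a \in K$. Taking products of elements with disjoint supports yields $\Lambda_s \subseteq K$.

It follows that $K = \Lambda_X$, where $X$ is the union of the supports of elements of $K$. This $X$ is $f$-closed: if $s \subseteq X$ has $f(s) < \min s$ and $u$ has support $s$, then $u \circ (-u)$ takes the value $1$ at $f(s)$. By Lemma \ref{downward}, $\Lambda$ is $\theta$-Artinian.
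\end{proof}

\section{Proof of Theorem \ref{free}}\label{secB}

\begin{definition}
A subset $X$ of an algebra on a cardinal is \emph{strongly free} if $\beta \notin \cl(\beta \cup (X \setminus \{\beta\}))$ for each $\beta \in X$.
\end{definition}

Sets of this kind appear in Koepke's work \cite{Ko1}, and the least point of difference of two subalgebras is used in \cite[Lemma 3.9]{CS}. The point of the next proof is to choose witnesses below the element being generated, where \cite{CS} chooses them below a cardinal fixed in advance.

\begin{lemma}\label{expansion}
Let $\mathbb{M}$ be an algebra on $\kappa$ with at most $\lambda$ operations. One can add at most $\lambda$ operations to obtain an algebra $\mathbb{M}^*$ such that, for every infinite cardinal $\theta$, either $\mathbb{M}^*$ is $\theta$-Artinian or it has a strongly free subset of order type $\theta$.
\end{lemma}

\begin{proof}
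For each term $t(y_1, \ldots, y_k, \bar{x})$ add operations $w_{t,1}, \ldots, w_{t,k}$ with the following property. Whenever the equation $t(\bar{y}, \bar{a}) = \beta$ has a solution $\bar{y}$ with all entries below $\beta$, the tuple $(w_{t,1}(\beta, \bar{a}), \ldots, w_{t,k}(\beta, \bar{a}))$ is such a solution. Repeat this $\omega$ times to obtain $\mathbb{M}^*$, so that these operations are present for every term of $\mathbb{M}^*$. Closures are now taken in $\mathbb{M}^*$.

We claim that if $B \subsetneq A$ are subalgebras and $\beta = \min(A \setminus B)$, then
\begin{equation}\tag{$*$}
\beta \notin \cl(\beta \cup B).
\end{equation}
Otherwise $t(\bar{y}, \bar{a}) = \beta$ has a solution below $\beta$ for some term $t$ and some $\bar{a}$ in $B$. The entries of the chosen solution lie in $A$, since $\beta$ and $\bar{a}$ do. They therefore lie in $A \cap \beta \subseteq B$, and so $\beta \in B$, a contradiction.

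Given a descending chain $\{A_i\}_{i < \theta}$ of subalgebras, let $\beta_i = \min(A_i \setminus A_{i+1})$. These ordinals are distinct, so they increase along some $I \subseteq \theta$ of order type $\theta$. For $i, j \in I$ we have $\beta_j < \beta_i$ if $j < i$, and $\beta_j \in A_{i+1}$ if $j > i$. By $(*)$ the set $\{\beta_i\}_{i \in I}$ is strongly free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
A $\theta$-Artinian algebra has no free subset of size $\theta$. Conversely, if $\mathbb{M}$ has no free subset of size $\theta$ then neither does $\mathbb{M}^*$, and so $\mathbb{M}^*$ is $\theta$-Artinian.
\end{proof}

We draw some consequences for later use. Naming all elements by constants shows that $\artin(\lambda, \theta) > \lambda$. By passing to subalgebras, it follows that no algebra with at most $\lambda$ operations and size at least $\artin(\lambda, \theta)$ is $\theta$-Artinian. When we add to an algebra some operations defined on a subset, we extend them arbitrarily.

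\begin{lemma}\label{tools}
Suppose $\kappa \geq \artin(\lambda, \theta)$.
\begin{enumerate}
\item Every algebra on $\kappa$ with at most $\lambda$ operations has a strongly free subset of order type $\theta$ whose elements have distinct infinite cardinalities.
\item Let $\mu \leq \nu \leq \kappa$ be infinite cardinals and let $\mathbb{N}$ be an algebra on $\nu$ with at most $\mu$ operations. There are countably many operations on $\kappa$ such that, if $X$ is strongly free for them, then $X \cap [\mu, \nu)$ is free in $\mathbb{N}$.
\item If $\lambda \leq \mu < \artin(\lambda, \theta)$ then $\artin(\mu, \theta) = \artin(\lambda, \theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add the natural numbers as constants, and an operation $e$ such that $e(\beta, \cdot)$ maps $|\beta|$ onto $\beta$. Apply Lemma \ref{expansion}. If $\beta < \beta'$ have the same cardinality then $\beta = e(\beta', \xi)$ for some $\xi < \beta$, so they cannot both be in a strongly free set.

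For (2), combine the $n$-ary operations of $\mathbb{N}$ into one $(n+1)$-ary operation whose extra argument is an index below $\mu$. Then $\cl_{\mathbb{N}}(Y) \subseteq \cl(\mu \cup Y)$ for all $Y \subseteq \nu$.

For (3), let $\kappa = \artin(\lambda, \theta)$ and let $\mathbb{N}$ be an algebra on $\kappa$ with at most $\mu$ operations. Take the operations from (2), together with at most $\lambda$ operations making $\mu$ a $\theta$-Artinian algebra, and let $X$ be given by (1). Then $|X \cap \mu| < \theta$, so $X \setminus \mu$ is a free subset of $\mathbb{N}$ of size $\theta$. Hence $\artin(\mu, \theta) \leq \kappa$. The reverse inequality is clear.
\end{proof}

\section{Proof of Theorem \ref{singular}}\label{secC}

\begin{proof}[Proof of Theorem \ref{singular} (1)]
Let $\kappa = \aleph_{\alpha} = \artin(\lambda, \theta)$. Lemma \ref{tools} (1) gives $\alpha \geq \theta$. If $\lambda \leq \mu < \kappa$, then by Lemma \ref{tools} (3) we may name all elements of $\mu$ by constants, and we find infinitely many cardinals between $\mu$ and $\kappa$. So $\kappa$ is an uncountable limit cardinal.

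Suppose $\kappa$ is singular. Take infinite cardinals $\{\kappa_{\xi}\}_{\xi < \cf \kappa}$ cofinal in $\kappa$, and on each a $\theta$-Artinian algebra with at most $\lambda$ operations. Together these operations number at most $\lambda + \cf \kappa < \kappa$, so Lemma \ref{tools} gives a set $X$ of order type $\theta$ which is strongly free for all of them and whose elements have distinct infinite cardinalities. Each $X \cap \kappa_{\xi}$ has size less than $\theta$, so $X$ is cofinal in $\kappa$. The ordinals $\gamma$ such that $\aleph_{\gamma} = |\beta|$ for some $\beta \in X$ form the required subset of $\alpha$.
\end{proof}

The next three lemmas serve both forcing arguments. A poset is \emph{$\rho$-closed} if descending sequences of length less than $\rho$ have lower bounds. We use the basic facts on products and L\'evy collapses from \cite{Jech}. All products have full support.

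\begin{lemma}\label{absolute}
An algebra which is Artinian in an inner model of ZFC is Artinian.
\end{lemma}

\begin{proof}
An algebra is Artinian exactly when the tree of finite sequences $(x_0, \ldots, x_k)$ with $x_i \notin \cl(\{x_{i+1}, \ldots, x_k\})$ for all $i \leq k$ is well-founded. Both the tree and its well-foundedness are absolute.
\end{proof}

Obtaining elementary embeddings from free sets is a known technique \cite{DevPar, Ko1}; see also \cite[\S 6]{LW} on the free subset property in canonical inner models. We need the following form.

\begin{lemma}\label{embeddings}
Let $\mathfrak{H}$ be a transitive set model of ZFC without power set, possibly with an extra predicate, which has a definable well-ordering. Let $Z \subseteq \mathfrak{H}$, and let $\nu \in Z$ be a cardinal with $\nu \geq \artin(|Z| + \aleph_0, \aleph_0)$. There are transitive $H_n$ and elementary maps $\pi_n: H_n \rightarrow \mathfrak{H}$ and $j_n: H_{n+1} \rightarrow H_n$, for $n < \omega$, such that
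\begin{enumerate}[(i)]
\item $\pi_{n+1} = \pi_n j_n$ and the range of $\pi_n$ includes $Z$;
\item $j_n$ has a critical point, which is at most $\pi_{n+1}^{-1}(\nu)$;
\item if every subset of this critical point in $H_n$ lies in $H_{n+1}$, then the critical point is weakly inaccessible in $H_{n+1}$.
\end{enumerate}
The heights of the $H_n$ are eventually constant, as is $\pi_n^{-1}(\zeta)$ for each ordinal $\zeta \in Z$.
\end{lemma}

\begin{proof}
Equip $\nu$ with all finitary operations definable in $\mathfrak{H}$ from elements of $Z$, and take a descending chain $\{A_n\}_{n < \omega}$ of subalgebras. The Skolem hull of $Z \cup A_n$ meets $\nu$ in $A_n$. Let $\pi_n$ invert its transitive collapse, and let $j_n = \pi_n^{-1}\pi_{n+1}$. Then (i) holds, and (ii) holds because $A_{n+1} \neq A_n$. The sequences in the last sentence are nonincreasing.

The critical point $\iota$ of $j_n$ is regular and uncountable in $H_{n+1}$, as usual. If $\iota = (\rho^+)^{H_{n+1}}$ then $\iota < j_n(\iota) = (\rho^+)^{H_n}$. So $H_n$ has a subset of $\rho$ coding a well-ordering of type $\iota$, and this set cannot be in $H_{n+1}$. This proves (iii).
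\end{proof}

\begin{lemma}\label{reduction}
\begin{enumerate}
\item Let $\mu$ be an infinite cardinal, let $|P| \leq \mu$, and let $R$ be $\mu^+$-closed. Given at most $\mu$ dense open sets $D \subseteq P \times R$, every element of $R$ has an extension $r$ such that all the sets $\{s \in P \mid (s, r) \in D\}$ are dense open.
\item Let $\mu_0 < \cdots < \mu_{\ell}$ be infinite cardinals and $B_0, \ldots, B_{\ell}$ posets, where $|B_k| \leq \mu_k$ and, for $k<\ell$, $B_{k+1}$ is $\mu_k^+$-closed. Let $D_u \subseteq B_0 \times \cdots \times B_{\ell}$ be dense open for $u \in [\mu_{\ell}]^{<\omega}$. To any $\beta_k < \mu_k$ and $q_k \in B_k$, for $1 \leq k \leq \ell$, one can assign $r_k \leq q_k$ so that $r_k$ depends only on $\beta_k, q_k, \ldots, \beta_{\ell}, q_{\ell}$, and for each $n < \ell$ the set
$$\{s \in B_0 \times \cdots \times B_n \mid (s, r_{n+1}, \ldots, r_{\ell}) \in D_{\{\beta_{n+1}, \ldots, \beta_{\ell}\}}\}$$
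is dense.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), run through the pairs $(s, D)$. At each step extend the current element of $R$ to an $r$ with $(s', r) \in D$ for some $s' \leq s$. Take lower bounds at limits and at the end.

For (2), choose $r_{\ell}, \ldots, r_1$ in this order so that for all $v \in [\mu_{k-1}]^{<\omega}$ the set
$$\{s \in B_0 \times \cdots \times B_{k-1} \mid (s, r_k, \ldots, r_{\ell}) \in D_{v \cup \{\beta_k, \ldots, \beta_{\ell}\}}\}$$
is dense open. To get $r_k$, apply (1) to the sets which the preceding step provides for the various $v \cup \{\beta_k\}$, or to the sets $D_{v \cup \{\beta_{\ell}\}}$ if $k = \ell$. Take the least suitable $r_k$ in a fixed well-ordering.
\end{proof}

\begin{notation}
For the rest of this section $V = L[\vec{U}]$, where $\vec{U} = \{U_i\}_{i < \theta}$, each $U_i$ is a normal measure on $\mu_i$, and $\theta < \mu_0 < \mu_1 < \cdots$. Put $\sigma_0 = \aleph_0$, $\sigma_i = \sup_{j < i} \mu_j$ for $i > 0$, and $\delta = \sup_{i < \theta} \mu_i$. Fix regular cardinals $\nu_i \geq \sigma_i^{++}$ such that $\nu_0 > \theta$ and there is no inaccessible in $(\sigma_i, \nu_i]$. In particular $\nu_i < \mu_i$. For $I \subseteq \theta$ let $Q_I = \prod_{i \in I} \Col(\nu_i, {<}\mu_i)$, and let $Q = Q_{[0,\theta)}$.
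\end{notation}

We use two standard facts about $L[\vec{U}]$ \cite{Ku, Mi, Ko2}. One is that GCH holds. For the other, let $\chi$ be a large regular cardinal, let $i < \theta$, and let $\pi_n: H_n \rightarrow (L_{\chi}[\vec{U}], \in, \vec{U})$ be elementary with $H_n$ transitive, for $n<\omega$. Suppose the measure sequences of the $H_n$ have the same length and, if $i > 0$, the range of each $\pi_n$ includes $\Po(\sigma_i)$. Then there is one sequence of filters $\vec{F}$ such that each $H_n$ has an iterated ultrapower of the form $L_{\xi_n}[\vec{F}]$, obtained using only measures of index at least $i$. (These measures are iterated in turn up to a fixed, rapidly increasing sequence of regular cardinals, where they become the club filters.) In particular $H_n$ and $L_{\xi_n}[\vec{F}]$ have the same subsets of $\pi_n^{-1}(\mu_i)$.

\begin{lemma}\label{ground}
Each $\nu_i$ carries an Artinian algebra $\mathbb{N}_i$ with at most $\sigma_i^+$ operations, and with countably many if $i = 0$.
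\end{lemma}

\begin{proof}
Suppose not. Apply Lemma \ref{embeddings} to $(L_{\chi}[\vec{U}], \in, \vec{U})$ and $\nu_i$, with $Z = \{\theta, \nu_0\}$ if $i = 0$ and $Z = \{\theta, \nu_i\} \cup \Po(\sigma_i)$ otherwise. Discarding finitely many terms, assume $\pi_n^{-1}(\theta)$ is constant. Take $\xi_n$ as above and choose $n$ with $\xi_n \leq \xi_{n+1}$. Every subset of $\pi_{n+1}^{-1}(\nu_i)$ in $H_n$ then lies in $H_{n+1}$. Hence $\pi_{n+1}$ sends the critical point of $j_n$ to a weakly inaccessible cardinal in $(\sigma_i, \nu_i]$. By GCH this contradicts the choice of $\nu_i$.
\end{proof}

The poset $Q_{[0,i)}$ has size at most $\sigma_i^+$ and $Q_{[i,\theta)}$ is $\nu_i$-closed. Also $Q_{[0,i]}$ has size $\mu_i$ and the $\mu_i$-chain condition. By the usual product analysis, the infinite cardinals below $\delta$ which survive forcing with $Q$ are exactly those in the intervals $[\sigma_i, \nu_i]$. (For limit $i$, the cardinal $\sigma_i^+$ survives because $\sigma_i$ is singular and the cofinality of $\sigma_i^+$ stays above each $\mu_j$ with $j < i$.)

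\begin{proposition}\label{value}
The poset $Q$ forces $\artin(\aleph_0, \theta) = \delta$.
\end{proposition}

\begin{proof}
We first prove the upper bound, following the method of \cite{Sh}. Fix a condition $p$ and a name for an algebra of countable signature on $\delta$. For finite $u \subseteq \delta$, say a condition \emph{decides} $\cl(u)$ if it forces $\cl(u)$ to equal a particular countable set of the ground model. Since $Q$ is $\aleph_1$-closed, these conditions form a dense open set.

A \emph{template} is a sequence $g$ of functions $g_i: A_i \rightarrow \Col(\nu_i, {<}\mu_i)$, for $i<\theta$, with $A_i \in U_i$. Each $\vec{\beta} \in \prod_i A_i$ gives a condition $g(\vec{\beta}) = (g_i(\beta_i))_{i < \theta}$. We refine a template by shrinking the $A_i$ and strengthening the values. Any sequence of successive refinements of length at most $\theta$ has a common refinement.

We claim that, given $i_0 < \cdots < i_{\ell} < \theta$ with $\ell \geq 1$, every template $g$ has a refinement $g'$ such that each $g'(\vec{\beta})$ forces $\beta_{i_0} \notin \cl(\{\beta_{i_1}, \ldots, \beta_{i_{\ell}}\})$.

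By normality we may assume that the part of $g_i(\beta)$ in $\Col(\nu_i, {<}\beta)$ is a condition $p_i$ independent of $\beta \in A_i$. Any extension of $p_i$ is then compatible with $g_i(\beta)$ for all sufficiently large $\beta \in A_i$. Put $B_0 = Q_{[0, i_0]}$ and $B_k = Q_{(i_{k-1}, i_k]}$ for $1 \leq k \leq \ell$. By Lemma \ref{reduction} (1), there is $t \leq (p_i)_{i > i_{\ell}}$ such that for all $u \in [\mu_{i_{\ell}}]^{<\omega}$ the set
$$D_u = \{s \in B_0 \times \cdots \times B_{\ell} \mid (s, t) \text{ decides } \cl(u)\}$$
is dense open. For $b = (\beta_{i_1}, \ldots, \beta_{i_{\ell}}) \in A_{i_1} \times \cdots \times A_{i_{\ell}}$, let $q_k \in B_k$ have $g_{i_k}(\beta_{i_k})$ at coordinate $i_k$ and $p_i$ at every other coordinate $i$. Lemma \ref{reduction} (2) gives $r_k \leq q_k$ depending only on $\beta_{i_k}, \ldots, \beta_{i_{\ell}}$. By its conclusion for $n = 0$ and the chain condition of $B_0$, there is $\eta(b) < \mu_{i_0}$ such that
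$$(1, r_1, \ldots, r_{\ell}, t) \Vdash \cl(\{\beta_{i_1}, \ldots, \beta_{i_{\ell}}\}) \cap \mu_{i_0} \subseteq \eta(b).$$

A function on $A_{i_k} \times \cdots \times A_{i_{\ell}}$ with fewer than $\mu_{i_k}$ values is constant on a product of sets of measure one. This follows from the completeness of the measures, treating the variables from last to first. We may therefore shrink the $A_{i_k}$ so that $\eta(b)$ is a constant $\eta$. There are at most $2^{\mu_{i_k}}$ functions from $A_{i_k}$ to $B_k$, so we may also arrange that $r_k$ depends only on $\beta_{i_k}$. Shrinking again, we make the coordinates of $r_k$ other than $i_k$ constant.

Now replace $A_{i_0}$ by $A_{i_0} \setminus \eta$. For $1 \leq k \leq \ell$ let $g'_{i_k}(\beta_{i_k})$ be coordinate $i_k$ of $r_k$. At every other $i > i_0$, the condition $(r_1, \ldots, r_{\ell}, t)$ has a constant coordinate $p_i' \leq p_i$, and we put $g_i'(\beta) = p_i' \cup g_i(\beta)$ for sufficiently large $\beta \in A_i$. The values at $i \leq i_0$ are unchanged. This proves the claim.

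Start with the constant template given by $p$, and apply the claim successively to all $\theta$ many finite sequences. For the resulting template $g$ and any $\vec{\beta}$, the condition $g(\vec{\beta}) \leq p$ forces $\beta_i \notin \cl(\{\beta_j\}_{j > i})$ for every $i < \theta$. This gives the upper bound.

Work now in the extension, and suppose $\kappa = \artin(\aleph_0, \theta) \leq \sigma_i$ for some $i < \theta$. The algebras $\mathbb{N}_j$ are still Artinian, by Lemma \ref{absolute}. In particular $\theta < \nu_0 < \kappa$, so $\artin(\theta, \theta) = \kappa$ by Lemma \ref{tools} (3). Put on $\sigma_i$ the operations which Lemma \ref{tools} (2) provides for all $\mathbb{N}_j$ with $j < i$, and take $X$ from Lemma \ref{tools} (1). For $j < i$, the set $X \cap [\sigma_j^+, \nu_j)$ is free in $\mathbb{N}_j$ and hence finite. Each of $[\sigma_j, \sigma_j^+)$ and $[\nu_j, \mu_j)$ consists of ordinals of one cardinality, so contains at most one point of $X$. Thus $X$ is a union of $|i|$ finite sets, contrary to $|X| = \theta$.
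\end{proof}

\begin{proof}[Proof of Theorem \ref{singular} (2)]
Note that $\theta \leq \alpha < \mu_0$. Let $\{a_i\}_{i < \theta}$ be increasing and cofinal in $\alpha$. Since $\alpha < \aleph_{\alpha}$, we may drop an initial segment and assume $\aleph_{a_0} > \alpha$. Put $\gamma_0 = 0$ and $\gamma_{i+1} = \max(\gamma_i, a_i) + 3$, and take suprema at limits. By induction $\gamma_i < a_i + \omega$, so $\sup_{i < \theta} \gamma_i = \alpha$. Write $\gamma_{i+1} = \gamma_i + \epsilon_i + 1$, and let $\nu_i = \sigma_i^{+\epsilon_i}$.

Each $\epsilon_i$ is a successor ordinal with $2 \leq \epsilon_i < \alpha$. So $\nu_i \geq \sigma_i^{++}$ is regular, and $\nu_0 > \alpha$. A limit cardinal in $(\sigma_i, \nu_i]$ has cofinality below $\alpha$, so is not inaccessible. Proposition \ref{value} therefore applies. In the extension the cardinals in $[\sigma_i, \sigma_{i+1})$ have order type $\epsilon_i + 1$, whence $\sigma_i = \aleph_{\gamma_i}$ and $\delta = \aleph_{\alpha}$. No subset of $\alpha$ is added, as $Q$ is $\nu_0$-closed.
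\end{proof}

\section{Proof of Theorem \ref{regular}}\label{secD}

We recall that $E_0$ is inaccessible, and that if it exists then $L$ also has a first Erd\H{o}s cardinal \cite{Dev, Silver}. Devlin and Paris \cite[Theorem 2]{DevPar} proved that under $V = L$ we have $\kappa \geq \fr(\aleph_0, \aleph_0)$ if and only if $\kappa \rightarrow (\omega)_2^{<\omega}$.

Until the final proof, assume $V = L$ and let $\kappa = E_0 = \artin(\aleph_0, \aleph_0)$. We shall destroy all inaccessibles below $\kappa$ without creating an Artinian algebra of countable signature on $\kappa$. No measures are available here. Instead, the generic filter will choose which cardinals survive, and this lets us fit the cardinals to a given name for an algebra.

\begin{lemma}\label{critical}
Let $\chi > \kappa$ be a large regular cardinal and $x \in L_{\chi}$. Write $\Hull(X)$ for the set of elements definable in $L_{\chi}$ from members of $X \cup \{x, \kappa\}$. There are inaccessible cardinals $\iota_0 < \iota_1 < \cdots < \kappa$ such that for all $n$
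\begin{enumerate}[(i)]
\item $\Hull(\iota_n \cup \{\iota_k\}_{k > n}) \cap \iota_{n+1} = \iota_n$;
\item $\Hull(\iota_n) \cap \kappa = \iota_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $x$ by its position in the well-ordering of $L$, assume it is an ordinal. Apply Lemma \ref{embeddings} to $L_\chi$ with $\nu = \kappa$ and $Z = \{x, \kappa\}$, and take a sufficiently late term. By condensation we obtain elementary maps $\pi: L_{\gamma} \rightarrow L_{\chi}$ and $j: L_{\gamma} \rightarrow L_{\gamma}$ such that $j$ fixes $\pi^{-1}(x)$ and $\pi^{-1}(\kappa)$. Its critical point $\tau_0 < \pi^{-1}(\kappa)$ is weakly inaccessible in $L_{\gamma}$. Let $\tau_n = j^n(\tau_0)$ and $\iota_n = \pi(\tau_n)$. By GCH the $\iota_n$ are inaccessible.

Let $h$ be a function definable in $L_{\gamma}$ from the two fixed parameters. For $\bar{\xi}$ below $\tau_0$ we have
$$h(\bar{\xi}, \tau_1, \ldots, \tau_k) = j(h(\bar{\xi}, \tau_0, \ldots, \tau_{k-1})),$$
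and the range of $j$ misses $[\tau_0, \tau_1)$. So $L_{\gamma}$ satisfies ``$h(\bar{\xi}, \tau_1, \ldots, \tau_k) \notin [\tau_0, \tau_1)$ for all $\bar{\xi}$ below $\tau_0$''. Applying $\pi j^n$ to these statements proves (i).

In the same way it suffices to prove (ii) for $n = 0$, since for each $h$ the assertion transfers along $\pi$ and $j^n$. If it fails, then by elementarity $\tau_0 \leq h(\bar{\xi}) < \pi^{-1}(\kappa)$ for some $h$ and some $\bar{\xi}$ below $\tau_0$. This ordinal is fixed by $j$, so it exceeds every $\tau_n$. Its image $\rho$ under $\pi$ belongs to $\Hull(\iota_0) \cap \kappa$. Hence $\Hull(\iota_0)$ contains an Artinian algebra of countable signature on $\rho$. But by (i) we have $\iota_n \notin \cl(\{\iota_k\}_{k > n})$ in this algebra for all $n$, a contradiction.
\end{proof}

Taking $x < \kappa$ shows in particular that the inaccessibles are unbounded in $\kappa$.

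\begin{definition}
A \emph{ladder} is a closed bounded subset $c$ of $\kappa$, consisting of at least two infinite cardinals, whose successor points are inaccessible and whose limit points are singular. Let
$$Q(c) = \prod_{\beta \in c \setminus \{\max c\}} \Col(\beta^{++}, {<}\min(c \setminus (\beta + 1))).$$
For an infinite cardinal $\gamma < \kappa$, let $P^{\gamma}$ consist of the pairs $(c, f)$ where $c$ is a ladder with minimum $\gamma$ and $f \in Q(c)$. A stronger condition end-extends $c$, not necessarily properly, and strengthens each coordinate of $f$. Put $P = P^{\aleph_0}$.
\end{definition}

The poset $P^{\gamma}$ is $\gamma^{++}$-closed. Indeed, if the ladders in a descending sequence of length below $\gamma^{++}$ do not stabilize, their supremum is a singular cardinal below $\kappa$ and can be placed on top. If a ladder $c$ has inaccessible maximum $\mu$, then $\mu$ is a successor point of $c$, so $Q(c)$ has size $\mu$ and the $\mu$-chain condition. If also $\min c = \aleph_0$, the conditions of $P$ whose ladder properly end-extends $c$ form a dense open set below $(c, 1)$. We identify this set with $Q(c) \times P^{\mu}$.

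\begin{lemma}\label{least}
The poset $P$ forces that $\kappa$ is strongly inaccessible and is the least weakly inaccessible cardinal.
\end{lemma}

\begin{proof}
Given $\lambda < \kappa$, densely many conditions lie in a product $Q(c) \times P^{\mu}$ as above with $\mu > \lambda$. The first factor has size $\mu$ and the second is $\mu^{++}$-closed. So the product forces $\cf \kappa > \lambda$ and $2^{\lambda} \leq \mu^+ < \kappa$. Thus $\kappa$ remains strongly inaccessible.

The union $C$ of the generic ladders is club in $\kappa$. Only finitely many cardinals survive between consecutive points of $C$. So every uncountable limit cardinal below $\kappa$ is a limit point of $C$, and is singular.
\end{proof}

\begin{proposition}\label{preserve}
The poset $P$ forces that no algebra of countable signature on $\kappa$ is Artinian.
\end{proposition}

\begin{proof}
Fix $p \in P$ and a name $\dot{\mathbb{M}}$ for such an algebra. As before, for finite $u$ the conditions deciding $\cl(u)$ form a dense open set. Apply Lemma \ref{critical} with $x = (P, p, \dot{\mathbb{M}})$, and put
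$$\beta_n = \iota_{2n}, \qquad \mu_n = \iota_{2n+1}, \qquad M_n = \Hull(\beta_n \cup \{\iota_k\}_{k > 2n}).$$
Then $M_n \cap \mu_n = \beta_n$, and $M_n$ contains every $\mu_k$ and every $\beta_k$ with $k \neq n$. All choices below are made least in the well-ordering of $L$.

We first construct a ladder using only the $\mu_n$. Let $t_0 = p$ and $\mu_{-1} = \aleph_0$. Suppose $t_{\ell} = (d_{\ell}, f_{\ell}) \in P^{\mu_{\ell - 1}}$ is given and belongs to $\Hull(\{\mu_k\}_{k < \ell})$. By Lemma \ref{critical} (ii) we have $\max d_{\ell} < \beta_{\ell}$, so $e_{\ell} = d_{\ell} \cup \{\mu_{\ell}\}$ is a ladder. Let $B_{\ell} = Q(e_{\ell})$, and let $q_{\ell} \in B_{\ell}$ be $f_{\ell}$ with a trivial last coordinate appended. Note that $Q(e_0 \cup \cdots \cup e_{\ell}) = B_0 \times \cdots \times B_{\ell}$. By Lemma \ref{reduction} (1), choose $t_{\ell + 1} \in P^{\mu_{\ell}}$ so that for all $u \in [\mu_{\ell}]^{<\omega}$ the set
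$$D_u^{\ell} = \{s \in B_0 \times \cdots \times B_{\ell} \mid (s, t_{\ell + 1}) \text{ decides } \cl(u)\}$$
is dense open. The objects $B_{\ell}$, $q_{\ell}$, $t_{\ell+1}$ and the function $u \mapsto D_u^{\ell}$ belong to $\Hull(\{\mu_k\}_{k \leq \ell})$. So the recursion continues, and they belong to every $M_n$.

Next we strengthen the collapsing conditions. Put $r_k^{k-1} = q_k$ for $k \geq 1$. At stage $\ell \geq 1$ apply Lemma \ref{reduction} (2) to the sets $D_u^{\ell}$, the ordinals $\beta_1, \ldots, \beta_{\ell}$ and the conditions $r_1^{\ell - 1}, \ldots, r_{\ell}^{\ell - 1}$. This gives $r_k^{\ell} \leq r_k^{\ell - 1}$ for $1 \leq k \leq \ell$. The assignment in that lemma belongs to every $M_n$, and its $k$th output uses only inputs of index at least $k$. By induction on $\ell$ it follows that
$$r_k^{\ell} \in M_n \quad \text{whenever } n < k \leq \ell.$$

Fix $n < \ell$ and let $u = \{\beta_{n+1}, \ldots, \beta_{\ell}\}$. The set of $s \in B_0 \times \cdots \times B_n$ for which $(s, r_{n+1}^{\ell}, \ldots, r_{\ell}^{\ell}, t_{\ell + 1})$ decides $\cl(u)$ is dense and belongs to $M_n$. Take a maximal antichain $A \in M_n$ inside it. The chain condition gives $|A| \in M_n \cap \mu_n = \beta_n$, and so $A \subseteq M_n$. For $s \in A$, the decided value of $\cl(u)$ is a countable element of $M_n$, hence a subset of $M_n$, and so it omits $\beta_n$. Therefore
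\begin{equation}\tag{$**$}
(1, r_{n+1}^{\ell}, \ldots, r_{\ell}^{\ell}, t_{\ell + 1}) \Vdash \beta_n \notin \cl(\{\beta_{n+1}, \ldots, \beta_{\ell}\}).
\end{equation}

Finally let $r_0 = q_0$, and for $k \geq 1$ let $r_k \in B_k$ be a lower bound of $\{r_k^{\ell}\}_{\ell \geq k}$. The cardinal $\sup_k \mu_k$ is singular and below $\kappa$, so $c = \bigcup_k e_k \cup \{\sup_k \mu_k\}$ is a ladder. The condition $(c, \bigcup_k r_k)$ extends $p$ and every condition in $(**)$. It forces $\beta_n \notin \cl(\{\beta_k\}_{k > n})$ for all $n$, so it forces that $\dot{\mathbb{M}}$ is not Artinian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Assume (1), pass to $L$, and force with $P$. Every infinite cardinal below $\kappa$ carries an Artinian algebra of countable signature in $L$, and this algebra stays Artinian by Lemma \ref{absolute}. Together with Proposition \ref{preserve}, this shows that $\artin(\aleph_0, \aleph_0) = \kappa$ in the extension. Finite groups are Artinian, so Lemma \ref{least} and Theorem \ref{equivalence} give (2).

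Conversely, assume (2). By Theorem \ref{equivalence} no algebra of countable signature on $\kappa$ is Artinian, and by Lemma \ref{absolute} the same is true in $L$. Theorem \ref{free} and the theorem of Devlin and Paris now show that $\kappa \rightarrow (\omega)_2^{<\omega}$ holds in $L$. So $L$ satisfies (1).
\end{proof}

\end{document}
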